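\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{\bf A Short Proof of the Stability of Radially Symmetric Stationary Waves for the Exterior Problem of Multidimensional Burgers Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider radially symmetric solutions of the viscous Burgers equation outside a ball of radius $r_0$ in $\mathbb{R}^n$, $n\geq4$, with far field state $v_+<0$ and boundary value $v_-\leq|v_+|+\mu(n-1)/r_0$. Yang, Zhao and Zhao \cite{YZZ} proved that the corresponding stationary wave is asymptotically stable under small perturbations, and they gave algebraic and exponential convergence rates. We derive all three of their theorems from one weighted $L^2$ inequality for a linear equation. The equation comes from the Hopf--Cole transformation. The weight is a bounded travelling front divided by the distance between two stationary waves. The proof uses no nonlinear local existence theory, no continuation argument, no nonlinear higher-order estimates and no induction on weights. It also removes the smallness assumption.
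\end{abstract}

\section{Introduction}

We study the large-time behavior of the multidimensional Burgers equation
\[
{\bf u}_t+({\bf u}\cdot\nabla){\bf u}=\mu\Delta{\bf u},\qquad t>0,\quad x\in\mathbb{R}^n,\ |x|>r_0,
\]
where $\mu$ and $r_0$ are positive constants. For a radially symmetric field ${\bf u}(t,x)=\frac xr v(t,r)$, $r=|x|$, with prescribed values on the boundary and at infinity, the problem reads
\begin{equation}\label{ibvp}
\begin{aligned}
&v_t+\left(\frac{v^2}{2}\right)_r=\mu\left(v_{rr}+(n-1)\left(\frac vr\right)_r\right),\qquad t>0,\ r>r_0,\\
&v(t,r_0)=v_-,\qquad \lim_{r\to\infty}v(t,r)=v_+,\qquad v(0,r)=v_0(r).
\end{aligned}
\end{equation}
The initial value is always taken to be compatible: $v_0(r_0)=v_-$ and $v_0(\infty)=v_+$. A time-independent solution $\phi(r)$ of the equation and the two boundary conditions is called a stationary wave. We write
\[
c=|v_+|,\qquad V_-=v_--\frac{\mu(n-1)}{r_0},
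\]
and assume that
\begin{equation}\label{range}
n\geq4,\qquad v_+<0,\qquad V_-\leq c.
\end{equation}
This is the setting of \cite[Section 2]{YZZ}. For $n=3$ see Remark \ref{rem-range}.

The one-dimensional problem on the half line was treated in \cite{LMN,LN,LY}. Its stationary waves are monotone, whereas those of \eqref{ibvp} need not be. For $v_+<0$ the following is known.
\begin{itemize}
\item Hashimoto and Matsumura \cite{HM} constructed $\phi$ under \eqref{range} and proved its stability when $v_-<0$ and $V_-\leq v_+$. They also treated $n=3$.
\item Yang, Zhao and Zhao \cite{YZZ} proved stability in the whole range \eqref{range}, with algebraic and exponential rates, when the anti-derivative of $v_0-\phi$ is small in $H^2$. Their proof combines local existence, a weighted $L^2$ estimate, two higher-order estimates and a continuation argument. Each rate needs a further family of estimates, and the algebraic one uses the induction of Kawashima and Matsumura \cite{KM}. Large perturbations are left open in \cite[Remark 2.1]{YZZ}.
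\item Zhao and Zhao \cite{ZZ} carried this method over to $n=2$, under a weaker smallness condition.
\item Q. Zhao \cite{Zneg} expressed the exact existence range of $\phi$ through Bessel functions and proved exponential stability under nonradial perturbations by spectral methods. These perturbations must be small and exponentially localized, so the result does not contain those of \cite{YZZ}.
\end{itemize}

Our purpose is to give a short and self-contained proof of Theorems 2.1--2.3 of \cite{YZZ}, valid for perturbations of any size. It has two steps. First, the Hopf--Cole transformation of the anti-derivative of $v-\phi$ solves the linear Neumann problem
\[
z_t+\psi z_r=\mu z_{rr},\qquad z_r(t,r_0)=0,\qquad\text{where }\ \psi=\phi-\frac{\mu(n-1)}r.
\]
This gives global existence and reduces the asymptotics to the decay of $z$ in $L^2$. Second, there is another stationary wave, with far field state $+c$. Let $2/h$ be its distance from $\phi$, and let $E$ be a logistic front moving toward the boundary with speed $c/2$. In the energy identity with weight $hE$ every term has the right sign, and we obtain
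\begin{equation}\label{key-intro}
\int_{r_0}^\infty z^2(t,r)\,dr\leq C\int_{r_0}^\infty\min\left\{1,e^{\beta(r-ct/2)}\right\}z^2(0,r)\,dr
\end{equation}
for an explicit range of $\beta>0$. Stability follows by dominated convergence. The two rates follow from two pointwise bounds for the minimum.

The ingredients have the following origins. The transformation is due to Hopf \cite{Hopf} and Cole \cite{Cole}. Nishihara \cite{Nish} used it to turn spatial decay into temporal decay for Burgers shocks on the line, and Liu and Yu \cite{LY} used it on the half line. The anti-derivative formulation of \eqref{ibvp} is taken from \cite{YZZ}. So is the idea of a weight $\chi$ with $\mu\chi'+\psi\chi$ prescribed: our $h$ is the limiting case in which this expression is constant. Weights built from a wave profile appear earlier in \cite{Sat,MN}. The second stationary wave is constructed in \cite{ZZ} for $n=2$, by a limit like the one below. Its lower bound for $n\geq3$ is in \cite[Lemma 2.1]{Zpos}, where that wave's own stability is studied, in part by a moving-front argument. Bounded monotone travelling weights are familiar from the work of Martel and Merle on KdV equations \cite{MM}. What we add is the choice of the weight $hE$ and the resulting inequality \eqref{key-intro}.

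Section 2 constructs $\phi$ and $h$ and states the theorems, and Section 3 proves them. The only result we quote is a textbook perturbation theorem for analytic semigroups.

\vskip 2mm
\noindent\textbf{Notations:} The spaces $L^2$, $L^\infty$, $H^k$ and all integrals without limits are taken over $(r_0,\infty)$, and $\|\cdot\|$ is the $L^2$ norm. With $\langle r\rangle=\sqrt{1+r^2}$, we put $|f|_\alpha=\|\langle r\rangle^{\alpha/2}f\|$ and $|f|_{\beta,\exp}=\|e^{\beta r/2}f\|$. The letter $C$ stands for positive constants that depend only on $n,\mu,r_0,v_\pm$, on the exponents $\alpha,\beta$ when they occur, and on an upper bound for $\|w_0\|_{H^2}$, with $w_0$ as in \eqref{w0}.

\section{Preliminaries and main results}

We begin with the stationary problem. One integration shows that $\mu\phi'+\mu(n-1)\phi/r-\phi^2/2$ is constant. Since $\phi\to v_+$, the derivative $\phi'$ then has a limit, which must be zero. So the constant is $-c^2/2$. Therefore $\phi$ is a stationary wave if and only if $\psi=\phi-\mu(n-1)/r$ solves the Riccati equation
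\begin{equation}\label{riccati}
2\mu y'=y^2-q^2,\qquad q(r):=\left(c^2+\frac{\mu^2(n-1)(n-3)}{r^2}\right)^{1/2},
\end{equation}
with $\psi(r_0)=V_-$ and $\psi(\infty)=-c$. In particular there is at most one stationary wave. We first find a solution of \eqref{riccati} with the opposite limit.

\begin{lemma}\label{lem-Psi}
Assume \eqref{range}. Then \eqref{riccati} has a smooth solution $\Psi$ on $[r_0,\infty)$ with $c\leq\Psi\leq q$. Moreover $\Psi(\infty)=c$ and $\Psi(r_0)>V_-$.
\end{lemma}

\begin{proof}
For $N>r_0$, solve \eqref{riccati} backward from $y_N(N)=c$. Since $q\geq c$ and $q'\leq0$, the constant $c$ is a lower barrier and $q$ is an upper barrier in the direction of decreasing $r$. Hence $y_N$ exists on $[r_0,N]$ and $c\leq y_N\leq q$ there. For $N'>N$ we have $y_{N'}(N)\geq y_N(N)$, and so $y_{N'}\geq y_N$. Passing to the limit in the integral form of \eqref{riccati}, we see that $\Psi=\lim_{N\to\infty}y_N$ is a solution between $c$ and $q$. It tends to $c$ because $q$ does. If $\Psi(r_0)=c$, then $\Psi'(r_0)<0$ because $n\geq4$, which contradicts $\Psi\geq c$. Thus $\Psi(r_0)>c\geq V_-$.
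\end{proof}

The classical reduction of a Riccati equation with one known solution now yields the weight and the stationary wave together. Define $h$ by the linear problem
\begin{equation}\label{h1}
\mu h'+\Psi h=1,\qquad h(r_0)=\frac{2}{\Psi(r_0)-V_-}.
\end{equation}

\begin{lemma}\label{lem-h}
The function $h$ lies between two positive constants. The function $\psi:=\Psi-2/h$ solves \eqref{riccati} with $\psi(r_0)=V_-$ and $\psi(\infty)=-c$. Both $\psi$ and $\psi'$ are bounded, and
\begin{equation}\label{h2}
\mu h'+\psi h=-1.
\end{equation}
\end{lemma}

\begin{proof}
With $P(r)=\exp\big(\frac1\mu\int_{r_0}^r\Psi\big)$ we have $h(r)=\big(h(r_0)+\frac1\mu\int_{r_0}^rP\big)/P(r)>0$, and $h(\infty)=1/c$ by l'H\^opital's rule. This gives the bounds on $h$ and $\psi$, as well as $\psi(\infty)=-c$. From \eqref{h1} we get $\psi(r_0)=V_-$, the identity \eqref{h2}, and
\[
2\mu\psi'=\Psi^2-q^2+\frac{4(1-\Psi h)}{h^2}=\psi^2-q^2.
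\]
In particular $\psi'$ is bounded.
\end{proof}

Thus $\phi=\psi+\mu(n-1)/r$ is the stationary wave. In terms of $u=v-\phi$, problem \eqref{ibvp} becomes
\begin{equation}\label{ueq}
u_t+\left(\psi u+\frac{u^2}2\right)_r=\mu u_{rr},\qquad u(t,r_0)=u(t,\infty)=0,\qquad u(0,\cdot)=w_0',
\end{equation}
where, following \cite{YZZ}, we describe the initial perturbation by
\begin{equation}\label{w0}
w_0(r)=-\int_r^\infty\big(v_0(y)-\phi(y)\big)\,dy.
\end{equation}
Compatibility gives $w_0'(r_0)=0$. Our first theorem is the stability of $\phi$.

\begin{theorem}\label{thm1}
Assume \eqref{range} and let $w_0\in H^2$. Then \eqref{ibvp} has exactly one global solution with
\begin{equation}\label{class}
v-\phi\in C([0,\infty);H^1)\cap L^2_{loc}([0,\infty);H^2),
\end{equation}
and this solution satisfies
\[
\lim_{t\to\infty}\sup_{r\geq r_0}|v(t,r)-\phi(r)|=0.
\]
\end{theorem}

The second gives the algebraic rate.

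\begin{theorem}\label{thm2}
In the situation of Theorem \ref{thm1}, let $\alpha>0$ and $|w_0|_\alpha<\infty$. Then
\[
\sup_{r\geq r_0}|v(t,r)-\phi(r)|\leq C\big(\|w_0\|_{H^2}+|w_0|_\alpha\big)(1+t)^{-\alpha/2},\qquad t\geq0.
\]
\end{theorem}

For the exponential rate we set
\begin{equation}\label{betastar}
\beta_*=\frac1\mu\min\left\{\frac c2,\frac1{h(r_0)}\right\}.
\end{equation}
The exponents in \cite{YZZ} are expressed through the function
\begin{equation}\label{chi}
\chi(r)=\int_0^\infty\left(\frac2{r_0}-\frac1{r+y}\right)A(r,y)\,dy,\qquad A(r,y)=\exp\left(\frac1\mu\int_r^{r+y}\psi\right).
\end{equation}
We use $\chi$ only to check that our range of exponents contains theirs.

\begin{theorem}\label{thm3}
In the situation of Theorem \ref{thm1}, let $0<\beta\leq\beta_*$ and $|w_0|_{\beta,\exp}<\infty$. Then
\begin{equation}\label{exp1}
\sup_{r\geq r_0}|v(t,r)-\phi(r)|\leq C\big(\|w_0\|_{H^2}+|w_0|_{\beta,\exp}\big)e^{-c\beta t/4},\qquad t\geq0.
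\end{equation}
In particular, for any $\beta$ and $\gamma$ with
\begin{equation}\label{YZZrange}
0<\beta\leq\min\left\{\frac2{r_0},\frac8{(8\|\chi\|_{L^\infty}+1)r_0}\right\},\qquad 0<\gamma\leq\frac{3\mu\beta}{8r_0\|\chi\|_{L^\infty}},
\end{equation}
the condition $e^{\beta r/2}w_0\in H^2$ implies
\begin{equation}\label{exp2}
\sup_{r\geq r_0}|v(t,r)-\phi(r)|\leq C\big\|e^{\beta r/2}w_0\big\|_{H^2}\,e^{-\gamma t},\qquad t\geq0.
\end{equation}
\end{theorem}

\begin{remark}
Restricted to $\|w_0\|_{H^2}\leq\epsilon$, these statements contain Theorems 2.1--2.3 of \cite{YZZ}, with constants independent of $w_0$. Lemmas 3.8 and 3.9 of \cite{YZZ} bound squared norms by $e^{-\gamma t}$, which by itself gives \eqref{exp2} with $\gamma/2$ in place of $\gamma$. We prove the rate as it is stated there.
\end{remark}

\begin{remark}\label{rem-range}
The proofs use only $n\geq3$, $v_+<0$ and $V_-<\Psi(r_0)$. The last condition is also necessary for $\phi$ to exist, since solutions of \eqref{riccati} do not cross; compare \cite[Proposition 2.1]{Zneg}. So the theorems hold for every stationary wave with $n\geq3$ and $v_+<0$. For $n=3$ we have $\Psi\equiv c$, and the condition is $V_-<c$.
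\end{remark}

\section{Proof of the main results}

The first subsection constructs the solution and proves the estimate \eqref{master}. The other two read off the rates from that estimate.

\subsection{Proof of Theorem \ref{thm1}}

We use the following standard fact \cite[Corollary II.4.7 and Theorem III.2.10]{EN}. Let $L_0$ be a nonpositive self-adjoint operator with domain $D$ in a Hilbert space. Let $B$ be a linear operator on $D$ such that, for each $\varepsilon>0$, $\|Bf\|\leq\varepsilon\|L_0f\|+C_\varepsilon\|f\|$. Then $L_0+B$, with domain $D$, generates a strongly continuous analytic semigroup.

Since $\psi$ is bounded and $\|f'\|\leq\varepsilon\|f''\|+C_\varepsilon\|f\|$, this applies in $L^2$ to
\[
Lf=\mu f''-\psi f',\qquad D=\{f\in H^2:\ f'(r_0)=0\},
\]
and the graph norm of $L$ is equivalent to the $H^2$ norm. Let $S(t)$ be the semigroup. For $f\in L^2$ and $t>0$, analyticity gives $S(t)f\in D$ and $\frac d{dt}S(t)f=LS(t)f$. Moreover
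\begin{equation}\label{smooth}
\begin{aligned}
\|S(1)f\|_{H^2}&\leq C\|f\| &&\text{for } f\in L^2,\\
\|S(t)f\|_{H^2}&\leq C\|f\|_{H^2} &&\text{for } f\in D,\ 0\leq t\leq1.
\end{aligned}
\end{equation}
Now put
\[
z_0=e^{-w_0/(2\mu)}-1,\qquad z(t)=S(t)z_0.
\]
Because $H^1\subset L^\infty$ and $w_0'(r_0)=0$, we have
\begin{equation}\label{z0}
z_0\in D,\qquad \|z_0\|_{H^2}\leq C\|w_0\|_{H^2},\qquad |z_0(r)|\leq C|w_0(r)|.
\end{equation}
Hence $z\in C([0,\infty);D)\cap C^1([0,\infty);L^2)$ and $z_t=Lz=S(t)Lz_0$.

\begin{proposition}[Global Existence]\label{prop-exist}
We have $1+z\geq\delta:=\exp\big(-\|w_0\|_{L^\infty}/(2\mu)\big)$, and
\begin{equation}\label{HC}
v=\phi-\frac{2\mu z_r}{1+z}
\end{equation}
is the unique solution of \eqref{ibvp} in the class \eqref{class}.
\end{proposition}

\begin{proof}
We meet three functions $f$ that satisfy, for some $b$ bounded on finite time intervals, the identity
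\begin{equation}\label{basic}
\frac d{dt}\|f\|^2+2\mu\|f_r\|^2=2\int bff_r\,dr.
\end{equation}
The right side is at most $\mu\|f_r\|^2+\mu^{-1}\|b\|_{L^\infty}^2\|f\|^2$. So if $f\in C([0,\infty);L^2)$, Gronwall's inequality shows that $f\in L^2_{loc}([0,\infty);H^1)$, and that $f\equiv0$ when $f(0)=0$.

\emph{Lower bound.} Let $f=\min\{1+z-\delta,0\}$. Since $\delta\leq1$, we have $|f|\leq|z|$ and $f(t)\in H^1$. Multiplying $z_t=Lz$ by $2f$ and integrating gives \eqref{basic} with $b=-\psi$. As $f(0)=0$, we get $1+z\geq\delta$.

\emph{Existence.} The function $f=z_t=S(t)Lz_0$ satisfies \eqref{basic} for $t>0$ with $b=-\psi$. Therefore $\mu z_{rr}=z_t+\psi z_r\in L^2_{loc}([0,\infty);H^1)$. By the lower bound and the chain rule, $w=-2\mu\log(1+z)$ belongs to $C([0,\infty);H^2)\cap L^2_{loc}([0,\infty);H^3)$, and
\[
w_t+\psi w_r+\frac12w_r^2-\mu w_{rr}=-\frac{2\mu}{1+z}\,(z_t-Lz)=0.
\]
Also $w(0)=w_0$ and $w_r(t,r_0)=0$. Differentiating in $r$, we see that $u=w_r$ solves \eqref{ueq}. So \eqref{HC} is a solution in the class \eqref{class}.

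\emph{Uniqueness.} Let $u$ and $\tilde u$ solve \eqref{ueq} in that class. Then $f=u-\tilde u$ solves $f_t+(bf)_r=\mu f_{rr}$ with $b=\psi+(u+\tilde u)/2$, and it vanishes for $r=r_0$ and for $t=0$. Multiplying by $2f$ and integrating gives \eqref{basic}, so $f\equiv0$.
\end{proof}

The next proposition is the only estimate for large time that we need.

\begin{proposition}[Weighted Estimate]\label{prop-key}
Let $0<\beta\leq\beta_*$ and $K(t,r)=\min\{1,e^{\beta(r-ct/2)}\}$. Then for all $T\geq0$,
\begin{equation}\label{key}
\|z(T)\|^2\leq\frac{2\sup h}{\inf h}\int K(T,r)\,z_0^2(r)\,dr.
\end{equation}
\end{proposition}

\begin{proof}
Fix $T$ and set
\[
E(t,r)=\frac1{1+e^{-\beta(r-c(T-t)/2)}},\qquad\rho=hE.
\]
From $E_r=\beta E(1-E)$ we get
\[
0\leq E_r\leq\beta E,\qquad E_{rr}=\beta(1-2E)E_r\leq\beta E_r,\qquad E_t=\frac c2E_r.
\]
By \eqref{h2},
\[
J:=\mu\rho_r+\psi\rho=\mu hE_r-E.
\]
The functions $\rho,\rho_t,\rho_r,J,J_r$ are bounded and $z(t)\in D$. We may therefore integrate by parts twice, with no contribution from infinity:
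\begin{align*}
\frac d{dt}\int\rho z^2\,dr+2\mu\int\rho z_r^2\,dr
&=\int\rho_tz^2\,dr-2\int Jzz_r\,dr\\
&=\int(\rho_t+J_r)z^2\,dr+J(t,r_0)z^2(t,r_0).
\end{align*}
Both terms in the last line are nonpositive. Indeed, \eqref{betastar} gives
\[
J(t,r_0)\leq\big(\mu\beta h(r_0)-1\big)E(t,r_0)\leq0.
\]
Further, $\mu h'-1=-\Psi h$ by \eqref{h1}, and $\Psi\geq c$, so that
\[
\rho_t+J_r=h\big(E_t-\Psi E_r+\mu E_{rr}\big)\leq h\left(\frac c2-c+\mu\beta\right)E_r\leq0.
\]
Thus $\int hEz^2\,dr$ is nonincreasing on $[0,T]$. Since $E(T,r)\geq\frac12$ and $E(0,r)\leq K(T,r)$, this proves \eqref{key}.
\end{proof}

By Proposition \ref{prop-exist} and the Sobolev inequality, $\sup_r|v(t,r)-\phi(r)|\leq C\|z(t)\|_{H^2}$. For short times, \eqref{smooth} and \eqref{z0} then give
\begin{equation}\label{short}
\sup_{r\geq r_0}|v(t,r)-\phi(r)|\leq C\|w_0\|_{H^2},\qquad0\leq t\leq1.
\end{equation}
For $t\geq1$ we have $\|z(t)\|_{H^2}\leq C\|z(t-1)\|$ by \eqref{smooth}, and $K(t-1,r)\leq e^{c\beta/2}K(t,r)$. Hence \eqref{key} and \eqref{z0} give, for each $\beta\in(0,\beta_*]$,
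\begin{equation}\label{master}
\sup_{r\geq r_0}|v(t,r)-\phi(r)|^2\leq C\int K(t,r)\,w_0^2(r)\,dr,\qquad t\geq1.
\end{equation}
Now $0\leq K\leq1$, and $K(t,r)\to0$ as $t\to\infty$ for each $r$. By dominated convergence the right side of \eqref{master} tends to zero. Together with Proposition \ref{prop-exist}, this proves Theorem \ref{thm1}.\qed

\subsection{Proof of Theorem \ref{thm2}}

Take $\beta=\beta_*$. If $r\geq ct/4$, then $K\leq1$ and $1+t\leq(1+4/c)\langle r\rangle$. If $r<ct/4$, then $K\leq e^{-c\beta t/4}$. In both cases
\[
K(t,r)\leq C\langle r\rangle^\alpha(1+t)^{-\alpha}.
\]
The theorem follows from \eqref{master} and \eqref{short}.\qed

\subsection{Proof of Theorem \ref{thm3}}

Since $K(t,r)\leq e^{\beta r}e^{-c\beta t/2}$, the estimate \eqref{exp1} follows from \eqref{master} and \eqref{short}.

It remains to compare the exponents. By \eqref{h2} we have $\partial_y\big(\mu h(r+y)A(r,y)\big)=-A(r,y)$. Also $A(r,y)\to0$ as $y\to\infty$, because $\psi(\infty)=-c$. Hence $\int_0^\infty A(r,y)\,dy=\mu h(r)$, and \eqref{chi} yields
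\[
\mu h(r)\leq r_0\chi(r)\leq2\mu h(r).
\]
So $\chi$ is bounded and $r_0\|\chi\|_{L^\infty}\geq\mu h(r_0)$. As $r\to\infty$, the integrand in \eqref{chi} tends to $(2/r_0)e^{-cy/\mu}$, and Fatou's lemma gives $r_0\|\chi\|_{L^\infty}\geq2\mu/c$. Therefore \eqref{YZZrange} implies
\[
\beta<\frac1{r_0\|\chi\|_{L^\infty}}\leq\beta_*,\qquad\gamma\leq\frac{3c\beta}{16}<\frac{c\beta}4.
\]
Finally, $\|w_0\|_{H^2}+|w_0|_{\beta,\exp}\leq C\|e^{\beta r/2}w_0\|_{H^2}$, so \eqref{exp1} implies \eqref{exp2}.\qed

\end{document}
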